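\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\mathbf{R}}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\I}{\mathcal I}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Aw}{{\bf (A3w)}}
\newcommand{\As}{{\bf (A3s)}}
\begin{document}

\title[Villani's conjecture for mechanical actions]{Villani's convexity conjecture for natural mechanical actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the squared distance on a closed Riemannian manifold, the weak Ma-Trudinger-Wang condition \Aw\ is now known to make all injectivity domains convex, as Villani conjectured. We decide what happens when a potential is added. For the action of a natural mechanical system over time $T$, condition \Aw\ yields convex injectivity domains and Loeper's global support property if and only if the map which releases a particle from rest, and records its position at time $T/2$, has no critical points. Minimizers with conjugate endpoints are allowed. When there are none, \Aw\ and this test together are necessary and sufficient for the smoothness of all optimal maps between smooth positive densities. The test cannot be omitted: every closed Riemannian manifold of dimension at least two other than the two-sphere, whatever its curvature, carries a potential whose action is positively cross-curved everywhere off the cut locus and yet has discontinuous optimal maps.
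\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$. Given probability measures $\mu,\nu$ on $M$ and a cost $c$, Monge's problem asks for a map $G$ with $G_*\mu=\nu$ for which
\[
\int_Mc(x,G(x))\,d\mu(x)
\]
is least. Since \cite{MTW,TW,Lo,KM}, the regularity of $G$ has been understood through a sign condition \Aw\ on the Ma-Trudinger-Wang (MTW) curvature, or cross-curvature, of $c$ (definitions are collected in Section \ref{background}). This condition makes sense only where $c$ is smooth, so on its face it says nothing about the cut locus. For $c=d^2/2$, Villani \cite{Vi} conjectured that it nevertheless forces every injectivity domain to be convex. After results in the nonfocal case \cite{LV,FGR}, the conjecture was recently proved in \cite{O1}, together with the global support property on which the continuity of optimal maps rests \cite{FRV,O2}.

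Lee and McCann \cite{LM} initiated the study of the cross-curvature for natural mechanical actions. Here a Riemannian metric $g$, a smooth potential $V:M\to\Real$ and a time $T>0$ are given, and
\begin{equation}\label{cost}
c(x,y)=\min_{\gamma(0)=x,\ \gamma(T)=y}\int_0^TL(\gamma,\dot\gamma)\,dt,\qquad L(x,v)=\tfrac12|v|^2-V(x).
\end{equation}
They expressed the cross-curvature through Jacobi fields, showed that a weak quartic potential satisfies the strong condition \As\ on a bounded region of $\Real^n$, and argued that the link between the MTW condition and non-negative sectional curvature is peculiar to free motion. Further necessary conditions appear in \cite{Le}.

This leaves two global questions. Does \Aw\ still control the cut locus when $V\ne0$? And which closed manifolds carry mechanical actions satisfying it? The answer to the first involves the \emph{free fall map} $F:M\to M$, where $F(z)$ is the position at time $T/2$ of a particle released from rest at $z$.

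\begin{thm}[The free fall test]\label{main}
For the cost \eqref{cost} the following are equivalent.
\begin{enumerate}
\item[(i)] \Aw\ holds and $F$ has no critical point.
\item[(ii)] \Aw\ holds and every injectivity domain is convex.
\item[(iii)] Loeper's property holds: every subgradient of a $c$-convex function is the initial momentum of a path of least action whose endpoint lies in the $c$-subdifferential.
\item[(iv)] Every $c$-convex function is a uniform limit of smooth $c$-convex functions whose optimal maps are diffeomorphisms.
\end{enumerate}
\end{thm}

No assumption is made about conjugate points. When $V=0$ the map $F$ is the identity, and we obtain a different proof of Villani's conjecture. To our knowledge (iv) is new even in that case.

\begin{thm}[Regularity of optimal maps]\label{reg}
If the optimal map is continuous for every pair of smooth positive densities, then \emph{(i)--(iv)} hold. Conversely, if \emph{(i)} holds and no path of least action has conjugate endpoints, then all these maps are smooth diffeomorphisms.
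\end{thm}

The test concerns only the initial value problem for Newton's equation, and it is often easy to decide.

\begin{cor}[Short and long times]\label{times}
Suppose $\nabla^2V\le\lambda g$ and the sectional curvature is at most $\kappa$, where $\lambda,\kappa\ge0$. If $T^2(\lambda+2\kappa\osc V)<\pi^2$, then \Aw\ alone implies \emph{(i)--(iv)}. If $T^2\osc V>8(\diam M)^2$, then \emph{(i)--(iv)} fail, and the optimal map between some pair of smooth positive densities is discontinuous.
\end{cor}

The answer to the second question is that there is no curvature or topological obstruction, except possibly on the two-sphere.

\begin{thm}[Positive cross-curvature on any manifold]\label{example}
Let $(M,g)$ be arbitrary, with $M$ not diffeomorphic to $S^2$. There is a smooth non-constant potential $V$ such that, for all large $T$, no path of least action has conjugate endpoints and the cost \eqref{cost} is positively cross-curved everywhere off the cut locus. In particular it satisfies \As.
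\end{thm}

By Corollary \ref{times}, these costs have non-convex injectivity domains and discontinuous optimal maps once $T$ is large. So the conclusions of \cite{FGR,O1,O2} do not extend to mechanical actions, even under the strongest of the usual curvature conditions, and Theorem \ref{main} identifies exactly what is missing for convexity.

The proof in \cite{O1} is a continuation in time. It uses the scaling $c_t=c_1/t$ to have \Aw\ at all earlier times, and a radial identity coming from Gauss's lemma to exclude conjugate points. Neither is available here. We work at a single time and prove, for any Tonelli Lagrangian, that under \Aw\ one smooth solution of the transport problem can be deformed into an approximation of any other (Theorem \ref{tonelli}). Conjugate points are excluded by tilting segments of covectors, and the necessity of the test comes from Smith theory applied to time reversal.

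One question is left open. When some minimizers have conjugate endpoints, we do not prove that (i) implies continuity of optimal maps. For $V=0$ this is the theorem of \cite{O2}.

\section{Background: Cross-curvature and the Cut Locus}\label{background}

Until Section \ref{fall}, $L$ is any smooth Tonelli Lagrangian: it is superlinear and has positive definite Hessian on each fibre. The cost $c$ is its least action over time $T$, and $g$ is an auxiliary metric. With $H$ the Hamiltonian, put $\exp^c(x,p)=\pi(e^{T\vec H}(x,p))$.

\begin{defn}[Injectivity domain]
Let $\K\subset T^*M$ consist of the covectors whose trajectories on $[0,T]$ have least action between their endpoints. Let $\N$ be the open set of non-conjugate covectors, those at which the fibre derivative $d_p\exp^c$ is invertible. Let $\I\subset\K\cap\N$ consist of the covectors whose trajectory is the only minimizer between its endpoints. The fibre $\I(x)$ is the \emph{injectivity domain} at $x$. The \emph{cut locus} $\Cut\subset M\times M$ is the complement of $\{(x,\exp^c(x,p)):(x,p)\in\I\}$.
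\end{defn}

We use the following standard facts \cite{BB,FF}. The set $\K$ is compact. The cost is uniformly Lipschitz and semiconcave in each variable, and $-p$ is a supergradient of $c(\cdot,\exp^c(x,p))$ at $x$ when $(x,p)\in\K$. The set $\I$ is open, $\Cut$ is closed, and $c$ is smooth off $\Cut$, where $p(x,y):=-d_xc(x,y)$ inverts $\exp^c(x,\cdot)$.

Near $(x,p)\in\N$ the action of trajectories is a smooth function $\hat c$ of their endpoints, equal to $c$ if $(x,p)\in\I$. The symmetric form $A(x,p)=-\nabla_x^2\hat c(x,y)$, evaluated at $y=\exp^c(x,p)$, is smooth on $\N$. For smooth $f$ write $G_f(x)=\exp^c(x,df(x))$. Wherever $df\in\N$,
\begin{equation}\label{dG}
dG_f=d_p\exp^c\circ\,\big(\nabla^2f-A(x,df)\big).
\end{equation}

\begin{defn}[Cross-curvature]
For $(x,p)\in\N$, $\xi\in T_xM$ and $\eta\in T^*_xM$, set
\[
\mathcal C_x(\xi,p,\eta)=\tfrac32\,\partial_s^2A(x,p+s\eta)(\xi,\xi)\big|_{s=0}.
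\]
Condition \Aw\ requires $\mathcal C\ge0$ on $\I$ whenever $\eta(\xi)=0$, and \As\ requires strict inequality if in addition $\xi,\eta\neq0$. The cost is \emph{positively cross-curved} if $\mathcal C>0$ on $\I$ for all non-zero $\xi,\eta$.
\end{defn}

Condition \Aw\ extends by continuity to $\overline\I\cap\N$. Splitting $\xi$ along $\ker\eta$ and its orthogonal complement gives, on compact subsets of $\overline\I\cap\N$ and for bounded $\eta$,
\begin{equation}\label{almost}
\mathcal C_x(\xi,p,\eta)\ge-C|\xi|\,|\eta(\xi)|.
\end{equation}

A function is \emph{$c$-convex} if it has the form $u=\max_y[-c(\cdot,y)-v(y)]$ with $v$ continuous. Its $c$-subdifferential $\partial^cu(x)$ is the set of $y$ for which $u+c(\cdot,y)$ is minimized at $x$. Such functions are uniformly Lipschitz and semiconvex, and they are closed under maxima and uniform limits. If $(x,p)\in\K$ and $\exp^c(x,p)\in\partial^cu(x)$, then $p$ lies in the ordinary subdifferential $\partial u(x)$. Loeper's property is the converse. For absolutely continuous $\mu$ the optimal map is unique, and it equals $\exp^c(\cdot,du)$ almost everywhere for a $c$-convex $u$. Every map of this form is optimal \cite{BB,FF}.

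For $(x,p)\in\K$ with endpoint $y$, write $m_p=c(x,y)-c(\cdot,y)$. We call a smooth function $f$ a \emph{classical potential} if $G_f$ is a local diffeomorphism; this is a $C^2$-open condition. The next three lemmas are proved in the Appendix.

\begin{lem}[Cut points are singular]\label{singular}
If $(x,p)\in\K\setminus\I$, there is a covector $\zeta\neq0$ at $x$ such that
\[
t^{-2}\big[m_p(z(t))+m_p(z(-t))\big]\to+\infty\qquad(t\to0)
\]
along every smooth curve with $z(0)=x$ and $\zeta(\dot z(0))\ne0$. Moreover every $\I(x)$ is non-empty, and if $U$ is continuous, then for almost every $y$ the function $U+c(\cdot,y)$ has a unique minimum point $x$, with $(x,y)\notin\Cut$.
\end{lem}

\begin{lem}[Classical potentials]\label{classical}
A classical potential $f$ is $c$-convex and $G_f$ is a diffeomorphism. For every $x$ we have $df(x)\in\I(x)$, $G_f(x)\in\partial^cf(x)$ and $\nabla^2f-A(x,df)>0$.
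\end{lem}

\begin{lem}[The inverse Hessian]\label{inverse}
For some constant $k$ we have $A+kg\ge g$ on $\I$, and $B=(A+kg)^{-1}$ extends smoothly to a neighbourhood of $\overline\I$. At a point of $\overline\I$ the form $B$ is non-negative, and it is degenerate exactly when the point is not in $\N$.
\end{lem}

\section{Segments of Covectors and Conjugate Points}

In this section \Aw\ is assumed. The first lemma shows that a sufficiently rich family of segments cannot leave $\I$ through a conjugate point. Its first step, which confines the kernel to the direction of the segment, also occurs in \cite{O1}.

\begin{lem}[Tilting a segment]\label{tilt}
Let $\omega\mapsto(x,p_0,p_1)$ be a submersion from a manifold $\mathcal P$ to the manifold of triples with $p_0,p_1\in\I(x)$, and let $\sigma_\omega(\theta)=(1-\theta)p_0+\theta p_1$ for $0\le\theta\le1$. Let $\Phi$ be a smooth function on $\mathcal P$ with $d\Phi(\omega_*)\ne0$. If $\sigma_\omega\subset\I$ whenever $\Phi(\omega)<\Phi(\omega_*)$, then $\sigma_{\omega_*}\subset\overline\I\cap\N$.
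\end{lem}

\begin{proof}
We work in charts and write $\sigma=\sigma_{\omega_*}$. Clearly $\sigma\subset\overline\I$. Suppose $\theta_0\in(0,1)$ is the first parameter with $\sigma(\theta_0)\notin\N$. Let $\eta\ne0$ be the direction $p_1-p_0$ of $\sigma$, and put $B_0=B(\sigma(\theta_0))$.

Fix $\xi\in\ker\eta$. Take any $\omega_j\to\omega_*$ with $\Phi(\omega_j)<\Phi(\omega_*)$, and any $\xi_j\to\xi$ annihilated by the direction of $\sigma_{\omega_j}$. By \Aw, the non-negative functions
\[
q_j(\theta)=B(\sigma_{\omega_j}(\theta))^{-1}(\xi_j,\xi_j)
\]
are convex. They are bounded at $\theta=0,1$, hence uniformly Lipschitz near $\theta_0$. For $\theta<\theta_0$ they converge to $B(\sigma(\theta))^{-1}(\xi,\xi)$. Therefore
\begin{equation}\label{limit}
\lim_jq_j(\theta_0)\text{ exists, is finite, and depends only on }\xi.
\end{equation}
If $\zeta\in\ker B_0$, then $\zeta(\xi_j)^2\le B(\sigma_{\omega_j}(\theta_0))(\zeta,\zeta)\,q_j(\theta_0)\to0$. As $\xi\in\ker\eta$ was arbitrary, $\ker B_0=\Real\eta$.

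Since $n\geq2$, we can choose $\xi\in\ker\eta$ and a covector $e$ with $e(\xi)=1$. By the submersion property there is a smooth curve $\omega(\tau)$ through $\omega_*$, with fixed base point, along which the segment rotates about its conjugate point:
\[
\sigma_{\omega(\tau)}(\theta)=\sigma(\theta)+\tau(\theta-\theta_0)e.
\]
Changing the signs of $e$ and $\xi$ if necessary, we have $d\Phi(\omega'(0))\le0$. Choose $Y$ with $d\Phi(Y)=-1$ at $\omega_*$, and put $\omega_\tau=\omega(\tau)+\Lambda\tau^2Y$. For every sufficiently large constant $\Lambda$ we have $\Phi(\omega_\tau)<\Phi(\omega_*)$ for small $\tau>0$.

The direction of $\sigma_{\omega_\tau}$ is $\eta+\tau e+O(\tau^2)$. Vectors $\xi_\tau\to\xi$ annihilated by it thus satisfy $\eta(\xi_\tau)=-\tau+o(\tau)$. Also
\[
B_\tau:=B(\sigma_{\omega_\tau}(\theta_0))=B_0+\Lambda\tau^2B'+O(\tau^3),
\]
with $B'$ independent of $\Lambda$. In a basis of covectors beginning with $\eta$,
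\[
B_\tau=\begin{pmatrix}\Lambda a\tau^2+O(\tau^3)&O(\tau^2)\\O(\tau^2)&B_1+O(\tau^2)\end{pmatrix}>0,
\]
where $a=B'(\eta,\eta)\ge0$ and $B_1>0$. Let $\xi'$ denote the last $n-1$ components of $\xi$. The Schur complement formula gives
\[
B_\tau^{-1}(\xi_\tau,\xi_\tau)=B_1^{-1}(\xi',\xi')+o(1)+\frac{\tau^2+o(\tau^2)}{\Lambda a\tau^2+O(\tau^3)}.
\]
The limit is infinite if $a=0$, and it depends on $\Lambda$ if $a>0$. Both contradict \eqref{limit}.
\end{proof}

If $u$ is a classical potential and $(x,y)\notin\Cut$, we call the segment from $du(x)$ to $p(x,y)$ the \emph{chord} of $(u,x,y)$. Its endpoints lie in $\I(x)$.

\begin{lem}[Rounding a crease]\label{round}
Let $u$ be classical, $y\in M$, $s\in\Real$ and $h=s-u-c(\cdot,y)$. Suppose that, whenever $h(x)\ge0$, we have $(x,y)\notin\Cut$ and the chord of $(u,x,y)$ lies in $\overline\I\cap\N$. Then $\max(u,s-c(\cdot,y))$ is a uniform limit of classical potentials, and the chords over $\{h=0\}$ lie in $\I$.
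\end{lem}

\begin{proof}
Let $\ell(r)=1-\exp(-re^{-1/r})$ for $r>0$ and $\ell(r)=0$ otherwise. This function is smooth, has range $[0,1)$, and satisfies $\ell'\ge\frac12\ell(1-\ell)$. Its primitive $\chi(r)=\int_0^r\ell$ differs from $\max(r,0)$ by a bounded amount. Fix $r\ge0$ and put
\[
f=u+\beta^{-1}\chi(\beta h+r).
\]
As $\beta\to\infty$, $f$ converges uniformly to $\max(u,s-c(\cdot,y))$. It equals $u$ outside $\Sigma_\beta=\{h\ge-r/\beta\}$, and $\Sigma_\beta$ shrinks to $\{h\ge0\}$. So for large $\beta$ the function $f$ is smooth, the chords $\sigma$ over $\Sigma_\beta$ lie in a fixed compact subset of $\N$, and \eqref{almost} holds along them up to an error $o(1)|\xi|^2$.

On $\Sigma_\beta$ put $\lambda=\ell(\beta h+r)$ and $\eta=dh=\sigma(1)-\sigma(0)$. Then $df=\sigma(\lambda)$ and
\begin{align*}
\nabla^2f-A(df)={}&(1-\lambda)\big[\nabla^2u-A(du)\big]+\beta\ell'(\beta h+r)\,\eta\otimes\eta\\
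&+\big[(1-\lambda)A(\sigma(0))+\lambda A(\sigma(1))-A(\sigma(\lambda))\big].
\end{align*}
The first bracket is at least $\eps g$ for some $\eps>0$. The second is the integral of $\partial_\theta^2A(\sigma(\theta))$ against a positive measure of mass $\lambda(1-\lambda)/2$. Hence the whole form, evaluated on $\xi$, is at least
\[
(1-\lambda)\Big[(\eps-o(1))|\xi|^2-C\lambda|\xi||\eta(\xi)|+\tfrac12\beta\lambda\,\eta(\xi)^2\Big].
\]
This is positive definite for large $\beta$, so $f$ is classical by \eqref{dG}. Where $h(x)=0$, Lemma \ref{classical} now gives $\sigma(\ell(r))=df(x)\in\I(x)$, and $\ell(r)$ is an arbitrary point of $[0,1)$.
\end{proof}

\begin{prop}[Raising a support]\label{raise}
Let $u$ be classical, and suppose $(x,y_1)\notin\Cut$ for all $x$ in $\Sigma=\{u+c(\cdot,y_1)\le s\}$. Then $\max(u,s-c(\cdot,y_1))$ is a uniform limit of classical potentials.
\end{prop}

\begin{proof}
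Embed $M$ by $\iota:M\to\Real^m$. For $\omega=(a,x,y)\in\Real^m\times M\times M$ put $u_a=u+a\cdot\iota$ and
\[
\Phi(\omega)=u_a(x)+c(x,y)+D\big(|a|^2+|\iota(y)-\iota(y_1)|^2\big).
\]
Let $\mathcal P$ be the open set on which $u_a$ is classical and $(x,y)\notin\Cut$. As $D\to\infty$, the compact sets $\Omega=\{\Phi\le s\}$ decrease to $\{0\}\times\Sigma\times\{y_1\}$. Fix $D$ so large that $\Omega\subset\mathcal P$. The map $\omega\mapsto(x,du_a(x),p(x,y))$ is a submersion on $\mathcal P$. Its segments $\sigma_\omega$ are chords, and $d_x\Phi=\sigma_\omega(0)-\sigma_\omega(1)$.

Suppose the compact set $\{\omega\in\Omega:\sigma_\omega\not\subset\I\}$ is non-empty, and let $\omega_*=(a_*,x_*,y_*)$ minimize $\Phi$ on it. Consider any $\omega$ with $\Phi(\omega)\le\Phi(\omega_*)$. If the inequality is strict, or if $\sigma_\omega$ is a single point, then $\sigma_\omega\subset\I$. Otherwise Lemma \ref{tilt} gives $\sigma_\omega\subset\overline\I\cap\N$. Thus Lemma \ref{round} applies to $u_{a_*}$, $y_*$ and $h=\Phi(\omega_*)-\Phi(a_*,\cdot,y_*)$. It yields $\sigma_{\omega_*}\subset\I$, a contradiction.

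So all chords of $(u,x,y_1)$ with $x\in\Sigma$ lie in $\I$, and Lemma \ref{round} finishes the proof.
\end{proof}

\section{From One Smooth Solution to All}

\begin{thm}[A local-to-global principle]\label{tonelli}
For the action of a Tonelli Lagrangian, consider these statements.
\begin{enumerate}
\item[(a)] \Aw\ holds and at least one classical potential exists.
\item[(b)] Classical potentials are uniformly dense among $c$-convex functions.
\item[(c)] Loeper's property holds.
\item[(d)] If $p_0\neq p_1$ lie in $\I(x)$ and $u=\max(m_{p_0},m_{p_1})$, then the points $y_i=\exp^c(x,p_i)$ lie in one connected component of $\partial^cu(x)$.
\item[(e)] \Aw\ holds and every $\I(x)$ is convex.
\end{enumerate}
Then \emph{(a)}$\Leftrightarrow$\emph{(b)}$\Rightarrow$\emph{(c)}$\Rightarrow$\emph{(d)}$\Rightarrow$\emph{(e)}. Statement \emph{(d)} also holds if all optimal maps between smooth positive densities are continuous.
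\end{thm}

\begin{proof}
(a)$\Rightarrow$(b). Let $\mathcal S$ be the uniform closure of the classical potentials, and let $\bar u$ be $c$-convex. The set $\{U\in\mathcal S:U\le\bar u\}$ is non-empty, since constants may be subtracted. By equicontinuity it contains an element $U$ maximizing $\int_MU$.

Let $y$ be such that $U+c(\cdot,y)$ has a unique minimum point $x$, with $(x,y)\notin\Cut$. We claim that $U(x)=\bar u(x)$. Otherwise take $s$ slightly above the minimum value. Then $U'=\max(U,s-c(\cdot,y))$ satisfies $U\le U'\le\bar u$ and $U'\ne U$. If classical potentials $u_j$ converge to $U$, then for large $j$ the sets $\{u_j+c(\cdot,y)\le s\}$ lie in a neighbourhood of $x$ whose product with $\{y\}$ misses $\Cut$. Proposition \ref{raise} gives $U'\in\mathcal S$, contradicting maximality.

By the claim and Lemma \ref{singular}, $\min(U+c(\cdot,y))=\min(\bar u+c(\cdot,y))$ for almost every $y$, and hence for every $y$. These minima determine a $c$-convex function, so $\bar u=U\in\mathcal S$.

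(b)$\Rightarrow$(c). Let $p\in\partial u(x)$. Choose a smooth $\phi$ with $d\phi(x)=p$ such that $u-\phi$ has a strict local minimum at $x$. If classical potentials $u_j$ converge to $u$, then $u_j-\phi$ has local minima at points $x_j\to x$, and $du_j(x_j)\to p$. By Lemma \ref{classical}, $(x_j,du_j(x_j))\in\K$ and its endpoint lies in $\partial^cu_j(x_j)$. Both properties pass to the limit.

(c)$\Rightarrow$(d). The image of $\partial u(x)=[p_0,p_1]$ is connected and lies in $\partial^cu(x)$.

(d)$\Rightarrow$(e). Take $p_0,p_1,u$ as in (d). We first show that
\begin{equation}\label{support}
p\in(p_0,p_1]\ \text{ and }\ [p_0,p)\subset\I(x)\quad\Longrightarrow\quad m_p\le u.
\end{equation}
The set $P=\{q\in\K(x):\exp^c(x,q)\in\partial^cu(x)\}$ is a compact subset of $[p_0,p_1]$. It contains both ends and maps onto $\partial^cu(x)$. If some $q\in(p_0,p)$ were missing from $P$, it would divide $P$ into two compact parts. Their images would be disjoint, because the first part lies in $\I(x)$. This contradicts (d). Hence $[p_0,p]\subset P$, which proves \eqref{support}.

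Near $x$ the set $\Gamma=\{m_{p_0}=m_{p_1}\}$ is a smooth hypersurface tangent to $\ker(p_1-p_0)$, and $u$ is smooth along it. So if the point $p$ in \eqref{support} is not in $\I(x)$, its covector $\zeta$ from Lemma \ref{singular} must be parallel to $p_1-p_0$.

Suppose now that $[p_0,p_1]\not\subset\I(x)$. Take $r>0$ so that the closed $r$-balls about $p_0$ and $p_1$ lie in $\I(x)$. Slide the first ball along the segment until it first contains a point $p\notin\I(x)$, and let $e$ be the position of $p$ relative to its centre. The open balls swept out form a convex subset of $\I(x)$ with $p$ in its closure. Hence $[q_0,p)\subset\I(x)$ for every $q_0$ in the open $r$-ball about $p_0$. If $q_0$ is close to $p_0+e$, the ray from $q_0$ continues beyond $p$ to a point $q_1\in\I(x)$ close to $p_1+e$. The previous paragraph, applied to $q_0,q_1$, makes $\zeta$ parallel to $p-q_0$ for an open set of $q_0$. This is impossible for $n\ge2$, so $\I(x)$ is convex.

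Finally let $p_\theta=(1-\theta)p_0+\theta p_1$. By \eqref{support}, the function $(1-\theta)m_{p_0}+\theta m_{p_1}-m_{p_\theta}$ is non-negative on $\Gamma$, and it vanishes to first order at $x$. Its Hessian $(1-\theta)A(p_0)+\theta A(p_1)-A(p_\theta)$ is therefore non-negative on $\ker(p_1-p_0)$. This is \Aw. In particular (b) implies (a).

The last assertion follows by Loeper's approximation argument \cite{Lo}. Let $\mu$ be normalized volume and $\nu$ its image under $\exp^c(\cdot,du)$, with $u$ as in (d). Approximate $\nu$ weakly by smooth positive densities. Let $G_j$ be the continuous optimal maps, and $u_j$ their potentials, normalized by $u_j(x)=0$. Then $G_j(z)\in\partial^cu_j(z)$ for all $z$. Any uniform limit of the $u_j$ is a potential for $(\mu,\nu)$. By uniqueness of the optimal map it has the same differential as $u$ almost everywhere, so $u_j\to u$.

Every closed ball $\overline B$ about $x$ contains points $z_0,z_1$ with $\partial^cu(z_i)=\{y_i\}$. A Hausdorff limit of the connected sets $G_j(\overline B)$ is thus a connected subset of $\partial^cu(\overline B)$ containing $y_0$ and $y_1$. Shrinking $\overline B$ to $x$ and taking a further limit gives (d).
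\end{proof}

\section{Free Fall and Time Reversal}\label{fall}

We return to $L=\frac12|v|^2-V$. Let $Z\cong M$ be the image of the zero section under $e^{-(T/2)\vec H}$. It consists of the trajectories which come to rest at time $T/2$. By reversibility, the one which comes to rest at $z$ starts and ends at $F(z)$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{classical}, (iv) is statement (b) of Theorem \ref{tonelli}. It therefore suffices to show that (i) implies (a) and that (ii) implies (i).

Suppose $F$ has no critical point. Then it is a covering map homotopic to the identity, hence a diffeomorphism. Define $-u_0(F(z))$ to be the action of the half trajectory from $F(z)$ to $z$. Since the momentum at $z$ vanishes, the first variation formula shows that $Z$ is the graph of $du_0$. So $G_{u_0}$ is the identity, and $u_0$ is classical.

Now assume (ii). The map $\rho$ which sends the initial covector of a trajectory to that of the reversed trajectory is a smooth involution of $T^*M$. It preserves $\I$, and its fixed set is $Z$. The open set $\I$ has non-empty convex fibres, so it has a continuous section, onto which both $\I$ and $T^*M$ retract. The inclusion $\I\subset T^*M$ is therefore a homotopy equivalence.

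We use the following theorem of Smith: an equivariant map of finite-dimensional $\mathbf Z_2$-complexes which induces an isomorphism in mod $2$ homology also induces one between the fixed sets. (It is the Smith inequality \cite[Chapter III]{Br} for the mapping cylinder pair, and it applies to smooth involutions by equivariant triangulation.) It gives
\[
H_n(Z\cap\I;\mathbf Z_2)\cong H_n(Z;\mathbf Z_2)\ne0.
\]
A proper open subset of the connected $n$-manifold $Z$ has no $n$-dimensional homology. Hence $Z\subset\I$.

On $Z$, both $\pi$ and $\exp^c$ coincide with $F$. A non-zero vector in the kernel of $dF$ would thus give a vertical vector in the kernel of $d\exp^c$, contradicting $Z\subset\N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{times}]
A critical point of $F$ gives a non-zero Jacobi field $J$ with $D_tJ(0)=0$ and $J(T/2)=0$, along a trajectory released from rest. Along that trajectory $|\dot\gamma|^2\le2\osc V$. Wirtinger's inequality and the Jacobi equation give
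\[
\frac{\pi^2}{T^2}\int_0^{T/2}|J|^2\le\int_0^{T/2}|D_tJ|^2\le(\lambda+2\kappa\osc V)\int_0^{T/2}|J|^2.
\]
This proves the first assertion.

If $F$ has no critical point, then $Z\subset\I$ by Lemma \ref{classical} applied to $u_0$. In particular, resting at a minimum of $V$ has least action. Compare this with travelling to a maximum of $V$ in time $T/4$, resting there for time $T/2$, and returning. The result is $\frac T2\osc V\le4(\diam M)^2/T$. So under the second hypothesis (i) fails, and the last assertion of Theorem \ref{tonelli} yields a discontinuous optimal map.
\end{proof}

\section{Smoothness of Optimal Maps}

The first half of Theorem \ref{reg} is contained in Theorems \ref{tonelli} and \ref{main}. The second half follows from the next statement. Its proof combines the estimate of Trudinger and Wang \cite{TW} with the barrier of Jiang, Trudinger and Yang \cite{JTY}. The convexity of $\I(x)$ is what makes that barrier available on all of $M$.

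\begin{thm}[Smoothness without conjugate minimizers]
Suppose a Tonelli action satisfies \emph{(a)} and $\K\subset\N$. Then the optimal map between any two smooth positive densities $\rho_0,\rho_1$ is $G_u$ for a classical potential $u$.
\end{thm}

\begin{proof}
Let $u_0$ be classical. Keep $\rho_1$ fixed, and move the source density $\rho$ linearly from $G_{u_0}^*\rho_1$ to $\rho_0$. By \eqref{dG}, a classical solution satisfies
\[
\log\det w=\psi(x,du),\qquad w=\nabla^2u-A(x,du)>0,
\]
where $\psi$, like $A$, is smooth near the compact set $\K$. The linearization of $u\mapsto G_u^*\rho_1$ is $\phi\mapsto\operatorname{div}(\rho\,w^{-1}d\phi)$, which is invertible modulo constants. So solvability is an open condition. By the Evans--Krylov and Schauder estimates \cite{GT}, closedness follows from a bound on $\Theta=\operatorname{tr}w$.

Put $\Theta_*=\operatorname{tr}w^{-1}$. Both traces are bounded away from zero, because $\log\det w$ is bounded. Let superscripts on $A$ and $\psi$ denote $p$-derivatives, and let
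\[
\Lin=w^{ij}(\nabla_i\nabla_j-A_{ij}^l\nabla_l)-\psi^l\nabla_l.
\]
We compute in an orthonormal frame in which $w$ is diagonal, with $w_{11}$ largest.

Normalize $z=u_0-u$ to be bounded. By Theorem \ref{tonelli}, the segment $[du,du_0]$ lies in $\I$. Taylor's formula along it and \eqref{almost} give $\Lin z\ge\eps\Theta_*-C\sum_iw^{ii}|z_i|-C$. Hence, for a large constant $\beta$ and a new $\eps>0$,
\begin{equation}\label{barrier}
\Lin e^{\beta z}\ge\eps\Theta_*-C.
\end{equation}
Differentiating the equation once gives
\begin{equation}\label{grad}
\Lin\tfrac12|du|^2\ge\Theta-C\Theta_*.
\end{equation}
Differentiating it twice gives, with $Q=\sum_{i,j,k} w^{ii}w^{jj}(\nabla_kw_{ij})^2$,
\[
\Lin\Theta\ge Q+\sum_{i,k}w^{ii}A_{ii}^{kk}w_{kk}^2-C\Theta(\Theta+\Theta_*)\ge Q-C\Theta(\Theta+\Theta_*),
\]
since $A_{ii}^{kk}\ge0$ for $i\ne k$ by \Aw.

Next, $\nabla_i\Theta=\sum_k\nabla_kw_{ik}+O(\Theta)$. Apply the Cauchy--Schwarz inequality with weights $w_{kk}$, attaching the error to the term $k=1$ when $i\neq1$. This gives
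\begin{align*}
(\nabla_i\Theta)^2&\le\Theta\Big[\sum_kw^{kk}(\nabla_kw_{ik})^2+w^{11}(\nabla_1w_{1i})^2+C\Theta\Big]\qquad(i\ne1),\\
(\nabla_1\Theta)^2&\le\Theta\sum_kw^{kk}(\nabla_kw_{1k})^2+C\Theta|\nabla\Theta|.
\end{align*}
After multiplication by $w^{ii}$, the third order terms on the right are distinct terms of $\Theta Q$. Therefore
\begin{equation}\label{log}
\Lin\log\Theta\ge-C(\Theta+\Theta_*)-C|\nabla\Theta|/\Theta^2.
\end{equation}
At a maximum of $\log\Theta+\frac a2|du|^2+be^{\beta z}$ we have $|\nabla\Theta|\le C\Theta(a\Theta+b)$. There \eqref{barrier}, \eqref{grad} and \eqref{log} give
\[
0\ge(a-C)\Theta+(b\eps-Ca-C)\Theta_*-C(a+b).
\]
Choosing first $a$ and then $b$ large bounds $\Theta$.
\end{proof}

\section{A New Example: the Anharmonic Hilltop}

We now prove Theorem \ref{example}. The potential will have a single maximum, near which it contains the quartic term of \cite{LM}. Long minimizers spend almost all their time near this maximum, and the contribution of the quartic term grows linearly with $T$.

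Let $k$ now bound the absolute value of the sectional curvature, and put $\alpha=2k+1$. We write $V=-W$, so that $L=\frac12|v|^2+W$.

\begin{lem}[A hill without focal points]\label{hill}
If $M$ is not $S^2$, there are a point $o$, a smooth function $W\ge0$ and a Lipschitz function $S\ge0$, both vanishing only at $o$, with the following properties.
\begin{enumerate}
\item Near $o$ we have $S=\frac12r^2-\frac\alpha4r^4$ and $W=\frac12|\nabla S|^2$, where $r=d(o,\cdot)$.
\item Every curve satisfies $|S(\gamma(a))-S(\gamma(b))|\le\int_a^bL$. Call $\gamma$ a \emph{ray} if $\int_0^tL=S(\gamma(0))-S(\gamma(t))$ for all $t\geq0$. A ray issues from every point, and rays converge to $o$ uniformly as $t\to\infty$.
\item Along each ray there is an $n$-dimensional space of bounded Jacobi fields, no non-zero member of which vanishes at $t=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We first find a conformal metric $\tilde g=2W_0g$ and a domain $D$, which is a solid ellipsoid in some chart, such that no shortest $\tilde g$-geodesic from $D$ to a point outside $D$ contains a focal point of $\partial D$. The idea is due to Weinstein \cite{We}.

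If $n=2$, let $\tilde g$ have constant curvature and let $D$ be a small geodesic disc. This works because the curvature is non-positive or $M$ is the projective plane.

If $n\ge3$, let $\tilde g=g$. By compactness there is $\kappa_0$ such that any two unit vectors are the initial and final velocities of a curve with geodesic curvature less than $\kappa_0$. Concatenate such curves, smooth the junctions and use general position. For every $\eps>0$ this gives an embedded $\eps$-dense arc with curvature less than $\kappa_0$. Near the arc, the Christoffel symbols of Fermi coordinates are bounded in terms of $\kappa_0$. A thin coordinate ellipsoid $D$ containing the arc is convex in these coordinates, so its principal curvatures are bounded below independently of $\eps$. By Riccati comparison, its outward focal distance is bounded below independently of $\eps$. Take $\eps$ smaller than this bound.

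Let $o$ be the centre of $D=\{q\le1\}$, where $q$ is a quadratic form in the chart. Consider the function in (1) near $o$, the function $q$, and the signed $\tilde g$-distance to $\partial D$ near $\partial D$. Each increases strictly along coordinate half-lines from $o$. Add large constants to the second and third, and join them in this order by cutoffs which are monotone in $q$. The result is a smooth function $S$ on $D$ whose only critical point is $o$. Outside $D$ let $S$ be the $\tilde g$-distance to $D$ plus the same constant. Put $W=\frac12|\nabla S|^2$ in $D$ and $W=W_0$ outside; this is smooth.

Now (2) follows from $|dS(v)|\le\sqrt{2W}\,|v|\le L$. The rays run along shortest $\tilde g$-geodesics to $D$ and then follow $-\nabla S$. Since there are no focal points, $S$ has a smooth branch near each ray which solves $|\nabla S|^2=2W$. The downward gradient curves of this branch solve Newton's equation and converge to $o$. Varying their initial points gives the fields in (3).
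\end{proof}

Theorem \ref{example} follows from this more precise statement.

\begin{thm}[Linear growth of the cross-curvature]
For $V=-W$ there is $\kappa>0$ such that, for all large $T$, we have $\K\subset\N$ and
\[
\mathcal C_x(\xi,p,\eta)\ge\kappa T|\xi|^2|\eta|^2\qquad\text{for all }(x,p)\in\K\text{ and all }\xi,\eta.
\]
\end{thm}

\begin{proof}
Consider any sequence of minimizers $\gamma:[0,T]\to M$ with $T\to\infty$, and unit vectors $\xi,\eta$ at their initial points. We omit the index of the sequence. It suffices to show that, along a subsequence, the endpoints are not conjugate and $\liminf\mathcal C/T>0$.

\emph{Step 1: the shape of minimizers.} Joining two rays near $o$ shows that the action of $\gamma$ is at most $S(\gamma(0))+S(\gamma(T))+o(1)$. So $\gamma(t_0)\to o$ for some $t_0\in[T/3,2T/3]$. By Lemma \ref{hill}(2),
\[
\int_a^bL=S(\gamma(a))-S(\gamma(b))+o(1)\qquad\text{uniformly for }0\le a\le b\le t_0,
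\]
and the same holds for the reversed curve up to time $T-t_0$. Velocities are bounded, since $\gamma$ minimizes on unit time intervals. Along a subsequence, $\gamma$ and its reversal therefore converge to rays $\gamma_+$ and $\gamma_-$.

The displayed estimate also shows that $S\circ\gamma$ is almost decreasing before $t_0$ and almost increasing afterwards. Thus $\gamma$ stays in any given small ball about $o$ during $[\tau,T-\tau]$, for a suitable fixed $\tau$. In that ball $(r^2)''\ge r^2$ and $|D_t\dot\gamma|\le Cr$. The maximum principle and interpolation give
\[
r(\gamma(t))+|\dot\gamma(t)|\le Cb(t),\qquad b(t)=e^{-t/2}+e^{-(T-t)/2}.
\]
Note that $\int_0^Tb\le4$.

\emph{Step 2: Jacobi fields.} Use a parallel orthonormal frame along $\gamma$; we may assume it converges at both ends. The Jacobi equation reads $J''=QJ$, where
\[
Q=\nabla^2W-R(\cdot,\dot\gamma)\dot\gamma=\Id+O(b).
\]
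Let $X,Y$ be the matrix solutions with $X(0)=Y(T)=0$ and $X'(0)=-Y'(T)=\Id$. Gronwall's inequality gives $|X|+|X'|\le Ce^t$ and $|Y|+|Y'|\le Ce^{T-t}$. Consequently
\[
\big(e^{-t}(X'+X)\big)'=O(b),\qquad e^{-t}(X'-X)=O(b).
\]

On the ray $\gamma_+$ the same estimates show that $J\mapsto\lim_{t\to\infty}e^{-t}J(t)$ is a well-defined linear map on Jacobi fields. It is onto $\Real^n$, as one sees by prescribing initial data at a large time. Its kernel is therefore the space in Lemma \ref{hill}(3), and so it is injective on the fields vanishing at $t=0$. The same applies to $\gamma_-$. Hence there are invertible matrices $P_\pm$ with the following property. For every $\delta>0$ there is $\tau$ such that eventually, on $[\tau,T-\tau]$,
\begin{equation}\label{bulk}
|e^{-t}X-P_+|+|e^{-t}X'-P_+|+|e^{t-T}Y-P_-|+|e^{t-T}Y'+P_-|\le\delta.
\end{equation}

Evaluating the constant Wronskian $Y^\top X'-Y'^\top X$ at $0$ and at $T/2$ gives $Y(0)^\top=e^T(2P_-^\top P_++o(1))$. So the endpoints are not conjugate. Put $U=YY(0)^{-1}\xi$ and $J=X\eta$. Then $|U|\le Ce^{-t}$ everywhere. For $\delta$ small, $|U||J|\ge c_0>0$ on $[\tau,T-\tau]$.

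\emph{Step 3: the cross-curvature.} Let $Q_s(t)$ be the matrix $Q$ for the trajectory with initial momentum $p+s\eta$, in the parallel frame with the same initial value. The index form is positive definite at $s=0$, hence also for small $s$. So
\[
-A(x,p+s\eta)(\xi,\xi)\le\int_0^T|U'|^2+\langle Q_sU,U\rangle\,dt,
\]
with equality at $s=0$. This gives a one-sided form of the Jacobi field formula of \cite{LM}:
\begin{equation}\label{lower}
\tfrac23\,\mathcal C_x(\xi,p,\eta)\ge-\int_0^T\langle\partial_s^2Q_s\,U,U\rangle\big|_{s=0}\,dt.
\end{equation}

Write $Q_s(t)=\mathcal Q(\Xi)$. Here the state $\Xi$ consists of the moving frame and the components of the velocity in it, and $\mathcal Q$ is a fixed smooth function. The state evolves by a smooth autonomous equation on $O(M)\times\Real^n$, which vanishes on the set $\mathcal O$ of states at rest at $o$. Use the solder form, the connection form and the last factor to write $\partial_s\Xi=(J,\Omega,j)$. On $\mathcal O$ the linearized equation is $J'=j$, $j'=J$, $\Omega'=0$. Along $\gamma$ its coefficients differ from these by $O(b)$, so its propagator from $t'$ to $t\geq t'$ is $O(e^{t-t'})$. Therefore $\partial_s\Xi=O(e^t)$ and $j=J'+O(be^t)$. The second derivative solves the linearized equation with a source $O(e^{2t})$, so $\partial_s^2\Xi=O(e^{2t})$.

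Let $R_o(U,J)$ denote $\langle R(U,J)J,U\rangle$ at $o$. We have $W=\frac12r^2-\alpha r^4+O(r^6)$. In a radially parallel frame, at the point $\exp_o(z)$,
\[
\nabla^2(\tfrac12r^2)(U,U)=|U|^2-\tfrac13R_o(U,z)+O(|z|^3|U|^2).
\]
Thus $\mathcal Q-\Id$ and its first derivatives vanish on $\mathcal O$. Evaluating its Hessian there, we find
\begin{align*}
-\langle\partial_s^2Q_s\,U,U\rangle={}&8\alpha\big(|J|^2|U|^2+2\langle J,U\rangle^2\big)+\tfrac23R_o(U,J)+2R_o(U,j)\\
&+O(be^{2t}|U|^2).
\end{align*}
This expression is bounded on $[0,T]$. By \eqref{bulk}, for $\delta$ small and $\tau$ large we have $|j|\le2|J|$ on $[\tau,T-\tau]$. There it is at least
\[
(8\alpha-9k)|J|^2|U|^2-Cb\ge c_0^2-Cb.
\]
Now \eqref{lower} gives $\frac23\mathcal C\ge c_0^2T-C$, as required.
\end{proof}

\section{Appendix: Minimizers and Their Jacobi Fields}

Here we prove the three lemmas of Section \ref{background}. The first is the Lagrangian form of \cite[Proposition 2.5]{CMS}.

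\begin{proof}[Proof of Lemma \ref{singular}]
Let $y=\exp^c(x,p)$. If a second covector $p'\in\K(x)$ has endpoint $y$, take $\zeta=p'-p$. Both $p$ and $p'$ are subgradients of the semiconvex function $m_p$, so the second difference is at least $|\zeta(\dot z(0))||t|-Ct^2$.

Otherwise take $\zeta\neq0$ in $\ker d_p\exp^c$. It generates a Jacobi field $J$ with $J(0)=J(T)=0$. Fix a field $X$ along the minimizer with $X(0)=\dot z(0)$ and $X(T)=0$. The index form $I$ satisfies $I(J,J)=0$ and $I(X,J)=-\zeta(\dot z(0))$. Compare $c(z(t),y)$ with the action of a variation having variation field $X+\lambda J$. This gives
\[
\liminf_{t\to0}t^{-2}\big[m_p(z(t))+m_p(z(-t))\big]\ge2\lambda\,\zeta(\dot z(0))-C,
\]
with $C$ independent of $\lambda\in\Real$. The first assertion follows.

Applied to the Lagrangian $L(x,-v)$, it shows that $(x,y)\notin\Cut$ whenever $-c(x,\cdot)$ is touched from above at $y$ by a function with a second order expansion there. The semiconvex functions $-c(x,\cdot)$ and $y\mapsto\max_x[-U(x)-c(x,y)]$ have such expansions almost everywhere, by Alexandrov's theorem. The first shows that $\I(x)\ne\emptyset$. The second shows that $(x,y)\notin\Cut$ for each minimum point $x$ of $U+c(\cdot,y)$. Its differential at $y$ determines the final momentum of the minimizer, and hence determines $x$.
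\end{proof}

\begin{proof}[Proof of Lemma \ref{classical}]
The map $G_f$ is a covering. It is homotopic to the identity through the flow, so it is a diffeomorphism. Given $y$, minimize $f(\gamma(0))+\int_0^TL$ over curves ending at $y$. A minimizer is a trajectory with initial momentum $df(\gamma(0))$, so it starts at $x=G_f^{-1}(y)$. Hence $df(x)\in\K(x)$ and $y\in\partial^cf(x)$. As this holds for every $x$, the function $f$ is $c$-convex.

Since $m_{df(x)}\le f-f(x)$, Lemma \ref{singular} gives $df(x)\in\I(x)$. The form $\nabla^2f-A(x,df)$ is non-negative by minimality, and it is invertible by \eqref{dG}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{inverse}]
The lower bound on $A$ is the semiconcavity of $c$. Since $\exp^c$ is a submersion, $\Pi=\ker d\exp^c$ is a smooth field of $n$-planes on $T^*M$. Split tangent vectors to $T^*M$ into horizontal and vertical parts $(\xi,\eta)$. On $\N$, the plane $\Pi$ is the graph $\eta=A\xi$. On $\I$, and so on $\overline\I$, its elements therefore satisfy $|\xi|\le|\eta+kg\xi|$.

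Thus $(\xi,\eta)\mapsto\eta+kg\xi$ is an isomorphism from $\Pi$ to $T^*_xM$ on a neighbourhood of $\overline\I$. Define $B$ there by $B(\eta+kg\xi)=\xi$. It is smooth and equals $(A+kg)^{-1}$ on $\I$. Its kernel consists of the vertical vectors of $\Pi$, that is, it equals $\ker d_p\exp^c$.
\end{proof}

\end{document}
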